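# The initial value problem for the generalized sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The generalized sine-Gordon equation $u_{tx}=(1+\partial_x^2)\sin u$ has multisoliton solutions, which Matsuno expressed parametrically by tau functions. We extend this representation to the initial value problem. For every smooth finite-energy datum with $|u_x|<1$ and rapid decay on the right, the solution for $t\ge0$ is given by two Fredholm determinants which never vanish. No smallness or spectral condition is imposed. The proof rests on global well-posedness for finite-energy data with $|u_x|\le1$ and any topological charge. This slope condition is sharp: a $C^1$ finite-energy datum has a global solution if and only if $|u_x|\le 1$, and otherwise it breaks within an explicit time. We also exhibit peaked waves and prove that the kinks are orbitally stable.

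Mathematics Classification: 35Q51, 37K15, 35B44

## 1. Introduction

The equation
$$u_{tx}=(1+\nu\partial_x^2)\sin u \tag{1.1}$$
is an integrable extension of the sine-Gordon (sG) equation due to Fokas [1]. Lenells and Fokas [2] found its Lax pair and, for $\nu<0$, expressed decaying solutions through a Riemann–Hilbert problem. They left the case $\nu>0$ open. After scaling, that case is
$$u_{tx}=(1+\partial_x^2)\sin u,\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R. \tag{1.2}$$

Matsuno [3] constructed the multisoliton solutions of this equation under the standing assumption $|u_x|<1$. He raised as open questions the initial value problem and the existence of peaked waves. Sheng, Feng and Yu [4] later derived the multisolitons in determinant form from the Toda lattice and found integrable discretizations. We know of no solution of (1.2) for general data.

More is known for related equations. Small-data global existence theorems were given for the short pulse and light-cone sG equations in [5], and for the reduced Ostrovsky equation in [6]. For the modified reduced Ostrovsky equation, Johnson and Grimshaw [7] identified a critical slope for wave breaking by analysis and simulation.

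Here we solve (1.2) for large data. Our main results are global well-posedness (theorem 2.1), the tau function formula for general data (theorem 2.2) and the sharpness of the slope condition (theorem 3.1). The difficulty peculiar to $\nu>0$ is that the associated sG field is complex, so that its tau functions could have zeros. We exclude them by first constructing the solution along characteristics and then proving uniqueness on a half-line.

Section 2 constructs the solution and derives its parametric form. Section 3 treats wave breaking, peaked waves and the stability of kinks. Section 4 lists what remains open. Appendix A proves the facts about the Marchenko equation that we need.

## 2. Exact method of solution

### *2.1. Hodograph transformation*

Let $\mathcal E$ be the set of real Lipschitz functions on $\mathbb R$ with $u_x\in L^2$ and $1-\cos u\in L^1$. Let $\mathcal E_1$ be its subset with $\|u_x\|_\infty\le1$. Each $u\in\mathcal E$ has limits $u(\pm\infty)\in2\pi\mathbb Z$, and $u-u(\pm\infty)\in L^2(\mathbb R_\pm)$. Put $\rho(w)=\sqrt{\max(1-w^2,0)}$ and
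$$H(u)=\int_{\mathbb R}(1-\cos u)\,dx,\qquad P(u)=\int_{\mathbb R}(1-\rho(u_x))\,dx. \tag{2.1}$$
Both functionals are continuous under $H^1$ perturbations. For $M\ge1$ we have
$$\frac{w^2}{2M^2}\le1-\rho(w)\le w^2\quad(|w|\le M),\qquad s^2\le3(1-\cos s)\quad(|s|\le1). \tag{2.2}$$

A *solution* of (1.2) on a time interval is a continuous distributional solution for which $\|u_x(t)\|_\infty+\|u(t)-u_0\|_{H^1}$ is locally bounded in $t$. We do not require $\int\sin u_0\,dx=0$. The equation is invariant under $u\to u+2\pi$ and $(x,t)\to(-x,-t)$. In this section we may therefore take $u_0(+\infty)=0$ and $t\ge0$.

The hodograph variable of [3] degenerates where $|u_x|=1$. We instead label each characteristic by its initial position $a$:
$$X_t=-\cos u(X,t),\qquad X(a,0)=a,\qquad U(a,t)=u(X(a,t),t). \tag{2.3}$$
Write $w=u_0'(a)$ and $r=\rho(w)$. With any continuous real function $U(a,t)$ we associate $h=1-\cos U$ and
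$$\theta=\int_0^t\sin U(a,s)\,ds,\qquad V=\cosh\theta+w\sinh\theta,\qquad W=\sinh\theta+w\cosh\theta. \tag{2.4}$$
These satisfy
$$V_t=W\sin U,\qquad W_t=V\sin U,\qquad V^2-W^2=1-w^2. \tag{2.5}$$

**Proposition 2.1.** *If $u$ is a solution on $[0,T]$, then $X_a=V>0$ and*
$$U_a=W,\qquad U(a,0)=u_0(a). \tag{2.6}$$
*Conversely, let $U$ be a continuous solution of (2.6) on $\mathbb R\times[0,T]$ with $V$ bounded below by a positive constant. Then $X=a-\int_0^t\cos U\,ds$ and $u(X,t)=U$ define a continuous distributional solution of (1.2), with $u_x=W/V$.*

**Proof.** Since $u$ is Lipschitz in $x$, the map $(a,t)\mapsto(X,t)$ is bi-Lipschitz. The weak form of the equation is
$$\iint\{u_x(\psi_t-\psi_x\cos u)+\psi\sin u\}\,dx\,dt=0,$$
and it extends to compactly supported Lipschitz $\psi$. With $\Psi=\psi(X,t)$ it becomes
$$\iint(U_a\Psi_t+X_a\Psi\sin U)\,da\,dt=0.$$
Thus $(U_a)_t=X_a\sin U$, while (2.3) gives $(X_a)_t=U_a\sin U$. Hence $X_a\pm U_a=(1\pm w)e^{\pm\theta}$, as claimed.

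In the converse direction, (2.5) and (2.6) give $X_a=V$. The change of variables is again bi-Lipschitz, and the calculation can be reversed. $\square$

### *2.2. Conservation laws and global solutions*

In the situation of proposition 2.1, equation (2.5) implies $V\ge r$ and
$$V_t=h_a,\qquad P(u(t))=\int_{\mathbb R}(V-r)\,da,\qquad H(u(t))=\int_{\mathbb R}Vh\,da. \tag{2.7}$$

We prove uniqueness with the Riemann function of $z_{at}=z$. This Bessel kernel was also used in [5]. Put
$$B(s)=J_0(2\sqrt s)=\sum_{n\ge0}\frac{(-s)^n}{(n!)^2}.$$
Then $(sB')'=-B$. On $[0,\infty)$ we have $|B|\le1$, all derivatives of $B$ are bounded, and $B'\in L^2$ because $B'(s)=O(s^{-3/4})$.

**Proposition 2.2.** *Let $u_0\in\mathcal E$. Let $U_1,U_2$ be continuous solutions of (2.6) on $[a_0,\infty)\times[0,T]$ with $V_j\ge0$ and $\sup_t\|U_j(t)\|_{H^1(a_0,\infty)}<\infty$. Then $U_1=U_2$.*

**Proof.** Put $z=U_1-U_2$ and $m(t)=\sup_{s\le t}\|z(s)\|_\infty$. By (2.5), $z_{at}=z+F$, where
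$$F=(V_1-V_2)\sin U_1+(V_2-1)(\sin U_1-\sin U_2)+(\sin U_1-\sin U_2-z).$$
The three terms are controlled by
$$V_1-V_2=(W_1+W_2)\tanh\frac{\theta_1-\theta_2}{2},\qquad |\theta_1-\theta_2|\le Tm(t),$$
$$|V_2-1|\le|V_2^2-1|\le W_2^2+w^2,\qquad |\sin U_1-\sin U_2-z|\le(U_1^2+U_2^2)|z|.$$
Since $U_j$, $W_j$ and $w$ are bounded in $L^2$, we get $\|F(t)\|_{L^1}\le Cm(t)$.

Fix $(a,t)$ and let $R(b,s)=B((b-a)(t-s))$. Then $R_{bs}=R$, so $(Rz_b)_s-(R_sz)_b=RF$. Integration over $[a,L]\times[0,t]$ gives
$$z(a,t)=z(L,t)-\int_0^tR_s(L,s)z(L,s)\,ds-\int_0^t\!\!\int_a^LRF\,db\,ds.$$
The first term on the right tends to zero as $L\to\infty$. The square of the second is at most
$$\|B'\|_{L^2}^2\,(L-a)\int_0^Tz(L,s)^2\,ds.$$
This tends to zero along some sequence $L\to\infty$, because $z$ is square integrable on the half-strip. Hence $m(t)\le C\int_0^tm(s)\,ds$, and $m=0$. $\square$

The next fact turns conservation of $H$ and $P$ into strong convergence.

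**Proposition 2.3.** *Let $v_n,v\in\mathcal E_1$. If $v_n\to v$ locally uniformly, $H(v_n)\to H(v)$ and $P(v_n)\to P(v)$, then $\|v_n-v\|_{H^1}\to0$.*

**Proof.** By Scheffé's lemma, $\cos v_n-\cos v\to0$ in $L^1$. The common Lipschitz bound makes this convergence uniform. Hence there is $L$ such that $|v_n-v(\pm\infty)|\le1$ for $\pm x\ge L$ and all large $n$. By (2.2) the $L^2$ tails are uniformly small, so $v_n-v\to0$ in $L^2$.

Also $v_n'\rightharpoonup v'$ in $L^2$. The function $1-\rho(w)-w^2/2$ is convex and nonnegative on $[-1,1]$, so its integral is weakly lower semicontinuous. Together with $P(v_n)\to P(v)$, this gives $\limsup\|v_n'\|_2\le\|v'\|_2$. Thus $v_n'\to v'$ in $L^2$. $\square$

**Theorem 2.1.** *Let $u_0\in\mathcal E$, $M=\max(1,\|u_0'\|_\infty)$ and $T_M=\operatorname{artanh}(1/M)\in(0,\infty]$.*

*(i) Problem (1.2) has a unique maximal solution. It exists at least for $|t|<T_M$ and conserves $H$ and $P$.*

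*(ii) If $u_0\in\mathcal E_1$, the solution is global, $u(t)\in\mathcal E_1$ and $u-u_0\in C(\mathbb R;H^1)$. If moreover $u_0^n\in\mathcal E_1$ and $\|u_0^n-u_0\|_{H^1}\to0$, then $\|u^n(t)-u(t)\|_{H^1}\to0$ locally uniformly in $t$.*

**Proof.** Uniqueness follows from propositions 2.1 and 2.2. Fix $T<T_M$. Whatever $U$ is, we have $|\theta|\le T$. Hence $V$ and $W$ are bounded in terms of $M$ and $T$, and
$$V\ge\cosh T-M\sinh T>0. \tag{2.8}$$

*Step 1: truncated data.* Suppose $u_0=0$ on $[L,\infty)$. Set $U=0$ there, and solve $U=-\int_a^LW\,db$ for $a\le L$. This is a Volterra equation in both variables with a globally Lipschitz nonlinearity, so Picard iteration converges locally uniformly.

The solution satisfies $U_t=-\int_a^LV\sin U\,db$. Therefore
$$(Vh)_t=hh_a+U_tU_{ta}=\tfrac12(h^2+U_t^2)_a.$$
Integrating this identity and $V_t=h_a$ over $[a,\infty)\times[0,t]$, we obtain
$$\int_a^\infty(V-r)\,db+\int_0^th(a,s)\,ds\le P(u_0), \tag{2.9}$$
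$$\int_a^\infty Vh\,db+\frac12\int_0^tU_t(a,s)^2\,ds\le H(u_0).$$
In particular,
$$\int_{\mathbb R}(V-r)\,da\le P(u_0),\quad \int_{\mathbb R}Vh\,da\le H(u_0),\quad |U(a,t)-U(a,s)|^2\le2H(u_0)|t-s|. \tag{2.10}$$

*Step 2: passage to the limit.* Suppose $u_0^n-u_0\to0$ in $H^1$, the slopes of $u_0^n$ are at most $M$ in modulus, and $U^n$ satisfies (2.6) and (2.10) with datum $u_0^n$. The $U^n$ are uniformly Lipschitz in $a$ and uniformly Hölder in $t$. Along a subsequence, $U^n\to U$ locally uniformly and $w^n\to w$ almost everywhere. The limit satisfies (2.6) and, by Fatou's lemma, (2.10).

Apply this to the data $u_0^n$ which equal $u_0$ on $(-\infty,n]$, then go to zero with slope $\pm1$, and vanish thereafter. Proposition 2.1 and (2.8) give a distributional solution $u$ with bounded slope. By (2.7), $P(u(t))\le P(u_0)$ and $H(u(t))\le H(u_0)$.

The function $h$ is uniformly continuous and integrable on the strip. So $h\to0$ as $|a|\to\infty$, uniformly in $t$. By connectedness and $|X-a|\le T$, it follows that $u\to u_0(\pm\infty)$ as $x\to\pm\infty$, uniformly in $t$. Now (2.2) bounds $u(t)-u_0$ in $H^1$. Thus $u$ is a solution.

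*Step 3: conservation.* By uniqueness, any solution agrees for a uniform short time after each instant of $[0,T]$ with the one just constructed. Hence $H$ and $P$ are nonincreasing along every solution. The same applies to $u(-x,T-t)$, so they are constant. This proves (i).

*Step 4: the case $M=1$.* Now $T_M=\infty$, and $|W|\le V$ by (2.5). Let $u_0^n$ be as in (ii) and let $t_n\to t$. Step 2 and uniqueness give $U^n\to U$, and hence $u^n(t_n)\to u(t)$, locally uniformly. Conservation and proposition 2.3 give $\|u^n(t_n)-u(t)\|_{H^1}\to0$. This implies both continuity statements. $\square$

### *2.3. Bilinear formalism*

Let $\mathcal S_+$ be the Fréchet space of smooth complex functions on $\mathbb R$ for which all the seminorms $\sup_{y\ge-n}(1+|y|)^n|\kappa^{(j)}(y)|$ are finite. No condition is imposed at $-\infty$. For $\kappa\in\mathcal S_+$, define an operator on $L^2(0,\infty)$ by
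$$(K_y[\kappa]\psi)(s)=\int_0^\infty\kappa(y+s+s')\psi(s')\,ds'.$$
A fixed cutoff in $s$ and $s'$ extends the kernel to a Schwartz function on $\mathbb R^2$. Hence $\kappa\mapsto K_y[\kappa]$ is continuous from $\mathcal S_+$ to the trace class. Pöppe [8] used determinants of such operators to solve the sG equation.

For $k_0\in\mathcal S_+$ and $t\ge0$, put
$$k(y,t)=-\int_0^\infty J_0(2\sqrt{ts})\,k_0'(y+s)\,ds. \tag{2.11}$$
Then $k(y,0)=k_0(y)$ and $k_{yt}=k$. The map $t\mapsto k(\cdot,t)$ is smooth into $\mathcal S_+$, and each of its derivatives depends continuously on $k_0$. We define the tau functions
$$\begin{aligned}f&=\det(1+iK_y[k+ik_y]),&\qquad \tilde f&=\det(1-iK_y[k+ik_y]),\\ g&=\det(1+iK_y[k-ik_y]),&\qquad \tilde g&=\det(1-iK_y[k-ik_y]).\end{aligned} \tag{2.12}$$
They tend rapidly to 1 as $y\to+\infty$, locally uniformly in $t$.

**Proposition 2.4.** *For every $k_0\in\mathcal S_+$, with $D_y$ and $D_t$ the Hirota derivatives,*
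$$iD_yf\cdot\tilde g=-iD_y\tilde f\cdot g=\tfrac12(f\tilde g-\tilde fg), \tag{2.13a}$$
$$iD_tf\cdot g=-iD_t\tilde f\cdot\tilde g=\tfrac12(\tilde f\tilde g-fg), \tag{2.13b}$$
$$D_tD_yf\cdot f=\tfrac12(f^2-\tilde f^2). \tag{2.13c}$$

**Proof.** We use theorem 2.2 of [3]. For distinct $p_j<0$ and arbitrary constants $C_j$, it states that (2.13) holds when $f,\tilde f,g,\tilde g$ are the sums
$$\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}b_je^{p_jy+t/p_j}\prod_{j,l\in S,\ j<l}\Big(\frac{p_j-p_l}{p_j+p_l}\Big)^2$$
with $b_j=iC_j(1+ip_j)$, $-iC_j(1+ip_j)$, $iC_j(1-ip_j)$ and $-iC_j(1-ip_j)$, respectively.

If $k_0=\sum_jc_je^{p_jy}$, then (2.11) gives $k=\sum_jc_je^{p_jy+t/p_j}$. Cauchy's determinant formula reduces (2.12) to the above sums with $C_j=-c_j/(2p_j)$.

Such $k_0$ are dense in $\mathcal S_+$. Indeed, a continuous functional on $\mathcal S_+$ is a tempered distribution with support bounded below. If it annihilates $e^{py}$ for all $p<0$, its Laplace transform vanishes, and so it is zero.

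The Fredholm determinant is an entire function on the trace class. At fixed $(y,t)$, every term in (2.13) is therefore continuous in $k_0$. The result follows by density. $\square$

Consider a half-strip $y>y_*$ on which the four determinants are nonzero. Take the logarithms that vanish at $y=+\infty$ and put
$$\hat u=i\ln\frac{\tilde f\tilde g}{fg},\qquad\hat\phi=\ln\frac{\tilde fg}{f\tilde g},\qquad\hat x=y-t+i\ln\frac{g\tilde g}{f\tilde f}. \tag{2.14}$$
Equations (2.13a,b) read
$$2i\Big(\ln\frac f{\tilde g}\Big)_y=1-e^{\hat\phi},\qquad 2i\Big(\ln\frac{\tilde f}g\Big)_y=1-e^{-\hat\phi},$$
$$2i\Big(\ln\frac fg\Big)_t=e^{-i\hat u}-1,\qquad 2i\Big(\ln\frac{\tilde f}{\tilde g}\Big)_t=e^{i\hat u}-1.$$
Sums and differences give, as in [3],
$$\hat u_y=\sinh\hat\phi,\qquad\hat\phi_t=\sin\hat u,\qquad\hat x_y=\cosh\hat\phi,\qquad\hat x_t=-\cos\hat u. \tag{2.15}$$
From (2.14) and (2.13c) we also have
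$$\hat u+i\hat\phi=2i\ln\frac{\tilde f}f,\qquad\hat u-i\hat\phi=2i\ln\frac{\tilde g}g,\qquad(\ln f)_{yt}=\tfrac14\big(1-e^{\hat\phi-i\hat u}\big). \tag{2.16}$$

### *2.4. Parametric representation*

It remains to find $k_0$ from $u_0$. For $q\in\mathcal S_+$, consider the following linear Volterra equations, with $y\in\mathbb R$ and $s\ge0$:
$$\alpha(y,s)=q(y+s)+\int_0^sq(y+\eta)\,\beta(y+\eta,s-\eta)\,d\eta, \tag{2.17a}$$
$$\beta(y,s)=-\int_0^\infty q(y+\eta)\,\alpha(y+\eta,s)\,d\eta, \tag{2.17b}$$
$$\kappa(y)+\int_0^\infty\beta(y,s)\,\kappa(y+s)\,ds=q(y). \tag{2.17c}$$
The next statement is a version, for complex potentials, of classical Marchenko theory [9, 10]. It is proved in appendix A.

**Proposition 2.5.** *System (2.17) has a unique continuous solution bounded on each set $y\ge y_0$. The function $\mathcal Mq:=\kappa$ belongs to $\mathcal S_+$, and*
$$\det(1\pm iK_y[\mathcal Mq])=\exp\Big(\frac12\int_y^\infty\{(\eta-y)q(\eta)^2\pm iq(\eta)\}\,d\eta\Big). \tag{2.18}$$
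*Conversely, let $\kappa\in\mathcal S_+$ and $\Delta_\pm=\det(1\pm iK_y[\kappa])$. If $\Delta_+\Delta_-\ne0$ and $i(\ln(\Delta_+/\Delta_-))_y=q$ on $(y_*,\infty)$, then $\kappa=\mathcal Mq$ on $(y_*,\infty)$.*

Now let $u_0\in\mathcal E\cap\mathcal S_+$ satisfy $|u_0'|<1$ at every point. The map
$$y=a+\int_a^\infty\Big(1-\sqrt{1-u_0'(b)^2}\Big)db \tag{2.19}$$
is a diffeomorphism of $\mathbb R$ with $y_a=r$. Regard $u_0(a)$ and $\phi_0=\operatorname{artanh}u_0'(a)$ as functions of $y$. They belong to $\mathcal S_+$ and satisfy $\partial_yu_0=\sinh\phi_0$ and $r\cosh\phi_0=1$. Define
$$q=-\tfrac12\,\partial_y(u_0+i\phi_0),\qquad k_0=\operatorname{Re}\mathcal Mq. \tag{2.20}$$

**Theorem 2.2.** *Let $u_0\in\mathcal E\cap\mathcal S_+$ with $|u_0'|<1$. Define $f$ and $g$ by (2.20), (2.11) and (2.12). Then $f$ and $g$ have no zeros for $y\in\mathbb R$, $t\ge0$. For $t\geq0$ the solution of (1.2) is smooth and is given by*
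$$u=2\arg(fg),\qquad x=y-t+2\arg\frac fg, \tag{2.21}$$
*where the arguments are continuous and vanish at $y=+\infty$. Moreover,*
$$u_x=\frac{|g|^4-|f|^4}{|g|^4+|f|^4}.$$

**Proof.** *Step 1: the initial time.* Let $\kappa=\mathcal Mq$ and
$$k_1(y)=i\int_y^\infty e^{i(y-\eta)}\kappa(\eta)\,d\eta.$$
Then $k_1\in\mathcal S_+$ and $k_1+ik_1'=\kappa$. We show that $k_1=k_0$.

Form the tau functions of $k_1$ at $t=0$. By (2.18), $f\tilde f\ne0$ on $\mathbb R$ and $2i\ln(\tilde f/f)=u_0+i\phi_0$. Let $(y_*,\infty)$ be the maximal half-line on which $g\tilde g\ne0$.

On this half-line, (2.16) gives $\hat u+i\hat\phi=u_0+i\phi_0$. So $z=\hat u-u_0$ satisfies $\hat\phi-\phi_0=iz$. By (2.15),
$$z_y=\sinh\hat\phi-\sinh\phi_0=i(1+\varepsilon)z,\qquad\varepsilon=\int_0^1\cosh(\phi_0+isz)\,ds-1.$$
Since $\varepsilon$ is integrable at $+\infty$, the modulus of a nonzero solution would have a positive limit there. But $z\to0$, so $z=0$. Thus $\hat u=u_0$ and $\hat\phi=\phi_0$.

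Now (2.16) gives $i(\ln(g/\tilde g))_y=\bar q$. By the converse part of proposition 2.5,
$$k_1-ik_1'=\mathcal M\bar q=\bar\kappa\qquad\text{on }(y_*,\infty).$$
If $y_*$ were finite, (2.18) would give $g\tilde g\ne0$ at $y_*$, contrary to maximality. Hence $y_*=-\infty$ and $k_1=(\kappa+\bar\kappa)/2=k_0$.

*Step 2: identification on a half-strip.* Since $k$ is real, $\tilde g=\bar f$ and $\tilde f=\bar g$. The functions (2.14) are therefore real wherever they are defined.

Fix $T>0$. Now let $y_*$ be the infimum of all $y_1$ such that $f\tilde f\ne0$ on $[y_1,\infty)\times[0,T]$. Then $y_*<+\infty$. For $y>y_*$, step 1 and (2.15) give $\hat\phi=\phi_0+\hat\theta$, where $\hat\theta=\int_0^t\sin\hat u\,ds$. Consequently
$$\partial_a\hat u=r\sinh(\phi_0+\hat\theta)=\sinh\hat\theta+w\cosh\hat\theta.$$
So $\hat u$ is a rapidly decaying solution of (2.6), with $V=r\cosh\hat\phi>0$. By proposition 2.2, it equals the function $U$ of the global solution of theorem 2.1. It follows that $\hat\phi=\phi_0+\theta$.

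At $t=0$ we have $\hat x_y=1/r=a_y$, and $\hat x-a\to0$ at $+\infty$. Together with $\hat x_t=-\cos U$, this gives $\hat x=X$.

*Step 3: absence of zeros.* Suppose $y_*$ is finite. By step 2, $\hat u$ and $\hat\phi$ are bounded on $Q=(y_*,y_*+1]\times[0,T]$. By (2.16), so is $(\ln f)_{yt}$. By (2.18), $(\ln f)_y$ is bounded on $Q\cap\{t=0\}$.

Integrating in $t$, and then in $y$ from $y_*+1$, shows that $\ln f$ is bounded on $Q$. The first identity in (2.16) then bounds $\ln\tilde f$. Hence $f\tilde f\ne0$ on $\{y_*\}\times[0,T]$, and so on a neighbourhood of this segment. This contradicts the definition of $y_*$.

Thus $y_*=-\infty$, and (2.14) becomes (2.21). Finally, $u_x=\tanh\hat\phi$ and $e^{\hat\phi}=|g|^2/|f|^2$. $\square$

Apart from the explicit changes of variables, the solution is obtained from linear equations and two determinants. When $k_0$ is a finite sum of exponentials, (2.21) is the multisoliton formula of [3]. Nothing is assumed about eigenvalues or spectral singularities of the Lax operator. If $u_0$ also approaches its limit rapidly at $-\infty$, reflection gives the corresponding formula for $t\le0$.

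## 3. Properties of solutions

### *3.1. Wave breaking*

The absence of infinite slopes observed in [3] depends on the assumption $|u_x|<1$. Any excess over the slope 1 on an interval leads to breaking.

**Theorem 3.1.** *Let $u_0\in\mathcal E$. Suppose that $u_0'\ge\lambda$, or that $u_0'\le-\lambda$, almost everywhere on an interval $I$ of length $\ell>0$, where $\lambda>1$. Put*
$$n=2+\frac1{2\pi}\Big(P(u_0)+\int_I|u_0'|\,dx\Big),\qquad\delta=\frac{\ell\sqrt{\lambda^2-1}}{4n}.$$
*Then the forward life span $T^*$ satisfies*
$$T^*\le\frac{P(u_0)}{\sin^2(\delta/2)},\qquad\|u_x(t)\|_\infty\ge\coth(T^*-t)\quad(0\le t<T^*). \tag{3.1}$$
*The same holds backward in time. In particular, a datum in $\mathcal E\cap C^1$ has a global solution if and only if $\|u_0'\|_\infty\le1$.*

**Proof.** Inequality (2.9) holds for every solution. To see this, integrate $V_t=h_a$ over $[a,L]\times[0,t]$ and let $L\to\infty$. The term $\int_0^th(L,s)\,ds$ tends to zero by dominated convergence. Since $r=0$ on $I$, we obtain for $t<T^*$
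$$\int_IV\,da\le P(u_0),\qquad\int_0^t\!\!\int_Ih\,da\,ds\le\ell P(u_0). \tag{3.2}$$

On $I$, the function $W=(w+\tanh\theta)\cosh\theta$ has the sign of $w$. By (2.5),
$$\sqrt{\lambda^2-1}\le|W|\le V+|w|.$$
So $U(\cdot,t)$ is monotone on $I$. By (3.2), its range has length at most $2\pi(n-2)$. Since $0<\delta\le\pi/2$, this range meets at most $n$ of the intervals $[2\pi j-\delta,2\pi j+\delta]$.

The preimage of each such interval has length at most $2\delta/\sqrt{\lambda^2-1}$. Together these preimages occupy at most half of $I$. Therefore
$$\int_Ih\,da\ge\frac\ell2(1-\cos\delta)=\ell\sin^2\frac\delta2\qquad(0\le t<T^*).$$
Comparison with (3.2) gives the bound on $T^*$.

The second inequality in (3.1) follows by applying theorem 2.1(i) at time $t$. Reflection gives the backward statement. A $C^1$ datum with $\|u_0'\|_\infty>1$ always admits an interval $I$ as above, and the other implication is theorem 2.1(ii). $\square$

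### *3.2. Kinks and peaked waves*

A traveling wave $u=\Phi(x+ct)$ satisfies
$$\big((c-\cos\Phi)\Phi'\big)'=\sin\Phi. \tag{3.3}$$
For $c>1$, the kink $\Phi_c$ of [3] is determined by
$$\Phi_c'=G_c(\Phi_c),\qquad\Phi_c(0)=\pi,\qquad G_c(v)=\frac{\sqrt{(c-\cos v)^2-(c-1)^2}}{c-\cos v}.$$

The boundary of $\mathcal E_1$ contains further waves, with $c=1$. Let $\Phi\in\mathcal E$ be piecewise linear with slopes $0$ and $\pm1$, and let all its corners and flat pieces lie at levels in $2\pi\mathbb Z$. Then (3.3) holds on each piece, and $(1-\cos\Phi)\Phi'$ is continuous. So $\Phi(x+t)$ is a solution.

One example is the peaked wave
$$u=\max(2\pi-|x+t|,\,0),$$
which answers the question in [3]. Another is the kink $\Phi_1(\xi)=\min(2\pi,\max(0,\xi+\pi))$, for which we set $G_1=1$. By theorem 2.1, each is the only solution with its initial value.

### *3.3. Stability of kinks*

We adapt Bogomolny's completion of the square [11]. Energy methods for the stability of kinks of semilinear wave equations go back to [12].

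**Theorem 3.2.** *Let $c\ge1$ and $\varepsilon>0$. There is $\delta>0$ such that, if $u_0\in\mathcal E_1$ and $\|u_0-\Phi_c\|_{H^1}<\delta$, then*
$$\inf_{x_0\in\mathbb R}\|u(t)-\Phi_c(\cdot+x_0)\|_{H^1}<\varepsilon\qquad\text{for all }t\in\mathbb R.$$

**Proof.** Let $v\in\mathcal E_1$ with $v(-\infty)=0$ and $v(+\infty)=2\pi$. Put $A=c-\cos v$ and $G=G_c(v)$, so that $A\rho(G)=c-1$. Expanding the squares gives
$$H(v)+(c-1)P(v)-\int_0^{2\pi}(c-\cos s)G_c(s)\,ds=\frac12\int_{\mathbb R}A\big\{(v_x-G)^2+(\rho(v_x)-\rho(G))^2\big\}dx. \tag{3.4}$$
Both sides vanish for $v=\Phi_c$.

Suppose the assertion fails. Then there are data converging to $\Phi_c$, and times $t_n$ at which the solutions are at distance at least $\varepsilon$ from all translates of $\Phi_c$. Let $v_n$ be a translate of $u^n(t_n)$ with $v_n(0)=\pi$. By conservation, $H(v_n)\to H(\Phi_c)$ and $P(v_n)\to P(\Phi_c)$. So the right side of (3.4) tends to zero along $v_n$.

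A subsequence converges locally uniformly to some $v$. Let $I$ be the maximal interval around 0 on which $0<v<2\pi$. There $A$ is locally bounded away from zero, so $v_x=G_c(v)$ and $v=\Phi_c$ on $I$.

If $c>1$, this forces $I=\mathbb R$. If $c=1$, then $I=(-\pi,\pi)$, and Fatou's inequality $H(v)\le H(\Phi_1)$ forces $\cos v=1$ outside $I$. In both cases $v=\Phi_c$ on $\mathbb R$. Proposition 2.3 now gives $\|v_n-\Phi_c\|_{H^1}\to0$, a contradiction. $\square$

The hypothesis $u_0\in\mathcal E_1$ cannot be dropped. By theorem 3.1, every $H^1$ neighbourhood of a kink contains data that break.

## 4. Conclusion

Problem (1.2) is globally well posed in $\mathcal E_1$, and the slope 1 is the exact threshold for $C^1$ finite-energy data. Below the threshold, the parametric formula of [3] extends from multisolitons to all smooth finite-energy data with rapid decay on the right. At the threshold there are peaked waves and a stable piecewise linear kink.

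We have not decided whether breaking must occur for merely Lipschitz data with $\|u_0'\|_\infty>1$ that admit no interval as in theorem 3.1. We have also not treated the periodic problem or the long-time asymptotics. Formula (2.21) offers a starting point for the latter.

## Appendix A. Proof of proposition 2.5

*Solvability.* Fix $y_0$ and $n\ge0$. For $y\ge y_0$, put
$$\|\psi\|_y=\sup_{s\ge0}(1+y+s-y_0)^n|\psi(y,s)|.$$
The integrals in (2.17a,b) involve only points $(y',s')$ with $y'\ge y$ and $y'+s'\ge y+s$. Each integral operator therefore maps $\psi$ to a function of norm at most $\int_y^\infty|q(\eta)|\,\|\psi\|_\eta\,d\eta$. The $j$th term of the Neumann series is $O(C^j/j!)$, which gives existence and uniqueness.

Derivatives in $y$ fall only on the factors $q$, so the series may be differentiated termwise. Equations (2.17a,b) are the integrated form of
$$\alpha_y-\alpha_s=-q\beta,\qquad\beta_y=q\alpha,\qquad\alpha(y,0)=q(y),\qquad\beta(+\infty,s)=0. \tag{A.1}$$
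The first of these and (2.17b) control the derivatives in $s$. Thus $\alpha$ and $\beta$ are smooth, and all their derivatives decay rapidly in $y+s$ for $y\ge y_0$. The same iteration then solves (2.17c) uniquely, with $\kappa\in\mathcal S_+$.

*Two identities.* Let $\kappa\in\mathcal S_+$ and $K=K_y[\kappa]$. Let $\alpha,\beta$ be any smooth functions that decay rapidly in $s$ together with their derivatives, and put $q=\alpha(y,0)$. Define
$$Y_1=\alpha_y-\alpha_s+q\beta,\qquad Y_2=\beta_y-q\alpha,$$
$$Z_1=\alpha-K\beta-\kappa(y+s),\qquad Z_2=\beta+K\alpha.$$
We have $(\partial_y-\partial_s)K\beta=K\beta_y$. Integration by parts gives $\partial_y(K\alpha)=K(\alpha_y-\alpha_s)-q\,\kappa(y+s)$. Hence
$$(\partial_y-\partial_s)Z_1+qZ_2=Y_1-KY_2,\qquad\partial_yZ_2-qZ_1=Y_2+KY_1. \tag{A.2}$$

Next, $K$ is unitarily equivalent to the operator with the fixed kernel $\kappa(s+s')$ on $L^2(y/2,\infty)$. The logarithmic derivative of a Fredholm determinant with respect to the left endpoint is minus the resolvent kernel at that endpoint. So, where $\Delta_\pm\ne0$,
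$$(\ln\Delta_\pm)_y=\mp\frac i2\big[(1\pm iK)^{-1}\kappa(y+\cdot)\big](0).$$
If $Z_1=Z_2=0$, then $(1\pm iK)(\alpha\pm i\beta)=\kappa(y+\cdot)$, and this becomes
$$(\ln\Delta_\pm)_y=\tfrac12\{\beta(y,0)\mp i\alpha(y,0)\}. \tag{A.3}$$

*Proof of (2.18).* For the solution of (2.17) we have $Y_1=Y_2=0$, $Z_1(y,0)=0$ and $Z_2(+\infty,s)=0$. By (A.2), the pair $(Z_1,Z_2)$ is a bounded solution of the homogeneous form of (2.17a,b) on $y\ge y_0$. So it vanishes.

Since $\beta(y,0)=-\int_y^\infty q^2$, integration of (A.3) proves (2.18) on the maximal half-line where $\Delta_+\Delta_-\ne0$. The right side of (2.18) never vanishes, so by continuity this half-line is $\mathbb R$.

*The converse.* For $y>y_*$, define $\alpha=(1+K^2)^{-1}\kappa(y+\cdot)$ and $\beta=-K\alpha$. Then $Z_1=Z_2=0$. These two equations show that $\alpha$ and $\beta$ have the smoothness and decay in $s$ required above. They also show that $\alpha$ and $\beta$ are bounded for $y\ge y_0>y_*$ and tend to zero as $y\to\infty$.

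By (A.3) and the hypothesis, $\alpha(y,0)$ is the given function $q$. Since $1+K^2$ is invertible, (A.2) gives $Y_1=Y_2=0$. Thus (A.1) holds, and hence (2.17a,b). The relation $Z_1(y,0)=0$ is (2.17c). Uniqueness on each half-line $y\ge y_0$ yields $\kappa=\mathcal Mq$ on $(y_*,\infty)$. $\square$
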